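\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Ra}{\mathbb{R}_{\mathrm{alg}}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
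\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Linear independence of traces]{Linear Independence of Traces of Niebur-Poincar\'e Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The twisted traces of the Niebur-Poincar\'e series of level $N$ are the Fourier coefficients of weight $2$ forms $f^*_{d,D,N}$ with poles at Heegner points. L\"obrich proved that they are algebraic if $X_0(N)$ has genus $0$. For arbitrary $N$, we determine the linear relations over $\Qb$ between these numbers and $1$, up to a space of dimension at most $g(g-1)$, where $g$ is the genus of the Atkin-Lehner quotient of $X_0(N)$. In particular, after discarding at most $g(g-1)$ values of $D$, we obtain an exact criterion for the transcendence of each single coefficient, and we express the dimension of the span of the coefficients in terms of twisted $L$-functions. For square-free $N$, we prove the criterion for every $D$ and almost all coefficients, and we show that algebraically independent coefficients exist as soon as $g>0$.
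\end{abstract}

\maketitle

\section{Introduction}

Summing $Q(\tau,1)^{-k}$ over the binary quadratic forms $Q$ of a positive discriminant produces Zagier's cusp forms of weight $2k$ \cite{za}. For negative discriminants the sums have poles at CM-points, and Bengoechea \cite{ben} proved that their normalized Fourier coefficients are algebraic when there are no cusp forms of weight $2k$. L\"obrich \cite{lo} studied the weight $2$ versions $f^*_{d,D,N}$, which depend on a level $N$ and two discriminants. We fix $N$ and call $(d,D)$ \emph{admissible} if $d$ is a negative discriminant, $D$ is a positive fundamental discriminant (possibly $1$), and both are squares modulo $4N$. By Theorems 1.1 and 1.2 of \cite{lo}, for $q:=e^{2\pi i\tau}$ and large $v:=\im(\tau)$ one has
$$
f^*_{d,D,N}(\tau)=-\frac{3H(d,D,N)}{\pi[\SL_2(\Z):\Gamma_0(N)]v}-\sum_{n\geq1}t_{d,D}(n)q^n
$$
with
$$
t_{d,D}(n):=\tr_{d,D,N}(j_{N,n})=2\sum_{a>0,\ N\mid a}S_{d,D}(a,n)\sinh\left(\frac{\pi n\sqrt{|dD|}}{a}\right).
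$$
Here $\tr_{d,D,N}(j_{N,n})$ is the twisted trace of singular moduli of the $n$-th Niebur-Poincar\'e series, $H(d,D,N)$ is a class number (see Section \ref{2} for both), and the $S_{d,D}(a,n)$ are finite exponential sums. If $X_0(N)$ has genus $0$, then the $t_{d,D}(n)$ lie in $\Q(\sqrt D)$ by Theorem 1.4 of \cite{lo}. In this paper we drop the assumption on the genus and determine the arithmetic nature of the $t_{d,D}(n)$.

In positive genus, a theorem of Waldschmidt and Scholl \cite{sch} implies that \emph{some} $t_{d,D}(n)$ is transcendental unless the twisted Heegner divisor is torsion in the Jacobian (see Theorem 3.3 of \cite{bo}, and also \cite{bk}). Choi and Lim \cite{cl} used it to find infinitely many transcendental values of harmonic Maass forms along Hecke orbits. After projecting the divisor to a single Hecke eigenspace, Bruinier and Ono \cite{bo} obtained the transcendence of specific coefficients, which Bruinier \cite{br} expressed as quotients of two periods (see \cite{abs} for higher weight). The number $t_{d,D}(n)$, however, is a sum of such quotients, with a different denominator for each newform. Its algebraicity is thus a non-linear relation between periods, and is not decided by the theory of their linear relations \cite{hw}.

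To state our results, let $J$ be the Jacobian of $X_0(N)$ and let $g$ be the genus of the quotient of $X_0(N)$ by all Atkin-Lehner involutions. Let $y_{d,D}\in J(\Qb)\otimes\Q$ be the class of the twisted Heegner divisor, and let $A_{d,D}\subseteq J$ be the smallest abelian subvariety containing a non-zero multiple of $y_{d,D}$. The dual of $A_{d,D}$ is a quotient of $J$, so its holomorphic differentials form a space of cusp forms $V_{d,D}\subseteq S_2(N)$. We write $a_n(h)$ for the $n$-th Fourier coefficient of a cusp form $h$.

\begin{theorem}\label{main}
For every $N$ there is a set $\mathcal D_N$ of at most $g(g-1)$ discriminants with the following property. Let $(d_1,D_1),\dots,(d_r,D_r)$ be admissible pairs with distinct $D_i\notin\mathcal D_N$, and let $\beta_{i,n}\in\Qb$ be almost all zero. Then
$$
\sum_{i=1}^r\sum_{n\geq1}\beta_{i,n}\,t_{d_i,D_i}(n)
$$
is algebraic if and only if $\sum_{n}\beta_{i,n}a_n(h)=0$ for every $i$ and every $h\in V_{d_i,D_i}$.
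\end{theorem}

The set $\mathcal D_N$ does not depend on $r$, the $d_i$, or the $\beta_{i,n}$. Proposition \ref{defect} gives a version in which no discriminant is excluded and the $D_i$ may repeat.

We give two applications. Let $\mathcal F_N$ be the set of normalized weight $2$ newforms of any level $M\mid N$ that are fixed by all Atkin-Lehner involutions of level $M$. We write $L(h,\Delta,s)$ for the $L$-function of $h$ twisted by $\left(\frac{\Delta}{\cdot}\right)$.

\begin{corollary}\label{single}
Let $(d,D)$ be admissible with $D\notin\mathcal D_N$.
\begin{itemize}
\item[(i)] For every $n\geq1$, the number $t_{d,D}(n)$ is transcendental if and only if $a_n(h)\neq0$ for some $h\in V_{d,D}$.
\item[(ii)] The $\Qb$-span of $1,t_{d,D}(1),t_{d,D}(2),\dots$ has dimension $1+\dim V_{d,D}$. If $dD$ is a fundamental discriminant coprime to $2N$, then this equals
$$
1+\#\left\{h\in\mathcal F_N:\ L(h,d,1)L'(h,D,1)\neq0\right\}.
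$$
\end{itemize}
\end{corollary}

Next, we find the exact range of square-free levels in which all coefficients are algebraic.

\begin{corollary}\label{converse}
Let $N$ be square-free. If $g=0$, then $t_{d,D}(n)\in\Q(\sqrt D)$ for all admissible $(d,D)$ and all $n$. If $g>0$, then there are a discriminant $d$ and infinitely many $D$ such that $1$ and the numbers $t_{d,D}(1)$ are linearly independent over $\Qb$.
\end{corollary}

By Ogg's observation \cite{ogg}, a prime $N$ falls under the first case exactly if it divides the order of the Monster group.

For square-free $N$, the criterion of Corollary \ref{single} (i) holds for almost all $n$ without any exceptional discriminants.

\begin{theorem}\label{density}
Let $N$ be square-free and let $(d,D)$ be any admissible pair. For all $n$ outside a set of natural density $0$, the number $t_{d,D}(n)$ is transcendental if and only if $a_n(h)\ne0$ for some $h\in V_{d,D}$. If $y_{d,D}\neq0$, then $t_{d,D}(\ell)$ is transcendental for a set of primes $\ell$ of density $1$.
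\end{theorem}

Our last result concerns polynomial relations.

\begin{theorem}\label{algind}
Let $N$ be square-free, and let $(d_1,D_1),\dots,(d_5,D_5)$ be admissible pairs with distinct $D_i$ and $\bigcap_iV_{d_i,D_i}\neq0$. Then two of the numbers $t_{d_i,D_i}(n)$, $1\le i\le5$, $n\geq1$, are algebraically independent. Such pairs $(d_i,D_i)$ exist whenever $g>0$.
\end{theorem}

\begin{remark}
One expects that $\mathcal D_N$ can always be taken to be empty, as predicted by the period conjecture for $1$-motives (stated for example in \cite{ber}). We do not prove this for $g\geq2$, and our proof does not locate $\mathcal D_N$. Already for two newforms, an exceptional relation is the vanishing of a $2\times2$ determinant of abelian integrals, as in the four exponentials problem. None of our results depends on the period conjecture.
\end{remark}

To prove Theorem \ref{main}, we turn a linear relation into an algebraic point in the maximal compact subgroup of an extension of an abelian variety by $\Ga$. This point of view, and the role of the real structure, appear in the work of Bost and K\"unnemann \cite{bk}. We bound the rank of the group of such points with Waldschmidt's algebraic subgroup theorem \cite{w88}, using the real periods as in \cite{w94}. Algebraic coefficients are absorbed by tensoring with a number field, an idea of Bertrand and Masser \cite{bm} and Roy \cite{roy}. The bound $g(g-1)$ arises when the degree of this field is large. Theorem \ref{algind} is proved by Gelfond's method, and is related to results of Chudnovsky \cite{ch} and Tubbs \cite{tu} in one variable.

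Section \ref{2} collects the necessary background. In Section \ref{3}, we prove the rank bound for arbitrary real abelian varieties. We deduce Theorems \ref{main} and \ref{density} and the corollaries in Section \ref{4}, and prove Theorem \ref{algind} in Section \ref{5}.

\section{Definitions and Preliminaries}\label{2}

\subsection{General notation}\label{nota}
We regard $\Qb$ as a subfield of $\C$ and put $\Ra:=\Qb\cap\R$. For an abelian group $\Gamma$ we write $\Gamma_\Q:=\Gamma\otimes\Q$. We identify $h\in S_2(N)$ with the differential $h\,dq/q$ on $X_0(N)$. The image of the sum of all Atkin-Lehner involutions (including the identity) is an abelian subvariety $J^*\subseteq J$ of dimension $g$, defined over $\Q$.

We recall some facts from \cite{ri80}. The Galois orbit $[h]$ of a newform $h$ of level $M$ determines a quotient $A_h$ of the Jacobian of $X_0(M)$. Its algebra of endomorphisms over $\Q$ is the totally real coefficient field $K_h$, and $\dim A_h=[K_h:\Q]$. Different orbits give varieties that are not isogenous over $\Q$. Push-forward along the maps $\tau\mapsto u\tau$ gives an isogeny
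\begin{equation}\label{isog}
J\longrightarrow\prod_{M\mid N}\ \prod_{[h]\text{ of level }M}\ \prod_{u\mid N/M}A_h .
\end{equation}
Let $K_J$ be the field of definition of all endomorphisms of $J$. If $p^2\nmid N$, then $J$ is semistable at $p$, so $K_J$ is unramified at $p$ by a theorem of Ribet (\cite{ri75}, Section 1).

Suppose that $N$ is square-free. Then $K_J=\Q$, and the forms
$$
h_N(\tau):=\sum_{u\mid N/M}u\,h(u\tau)\qquad(h\in\mathcal F_N\text{ of level }M)
$$
are a basis of the Atkin-Lehner invariant subspace of $S_2(N)$. Hence $J^*$ is isogenous to $\prod_{[h]\subseteq\mathcal F_N}A_h$, and its algebra of endomorphisms over $\Qb$ is $\prod_{[h]}K_h$. The function $n\mapsto a_n(h_N)$ is multiplicative with $a_1(h_N)=1$.

\subsection{Twisted Heegner divisors}
Let $\mathscr Q_{dD,N}$ be the set of integral forms $Q=[a,b,c]$ of discriminant $dD$ with $a>0$ and $N\mid a$. We write $z_Q$ for the root of $Q(\tau,1)$ in $\H$, $2w_Q$ for the order of its stabilizer in $\Gamma_0(N)$, and $\chi_D$ for the generalized genus character of \cite{gkz}, Section I.2.

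\begin{definition}
For a function $\phi$ on $\Gamma_0(N)\backslash\H$ we put
$$
\tr_{d,D,N}(\phi):=\sum_{Q\in\mathscr Q_{dD,N}/\Gamma_0(N)}\frac{\chi_D(Q)}{w_Q}\phi(z_Q),\qquad H(d,D,N):=\tr_{d,D,N}(1).
$$
We let $y_{d,D}\in J(\Qb)_\Q$ be the class of the \emph{twisted Heegner divisor}
$$
Z_{d,D}:=\sum_{Q\in\mathscr Q_{dD,N}/\Gamma_0(N)}\frac{\chi_D(Q)}{w_Q}(z_Q)-H(d,D,N)(\infty).
$$
\end{definition}

\begin{lemma}\label{heegner}
\begin{itemize}
\item[(i)] The group $\Gal(\Qb/\Q)$ acts on $Z_{d,D}$ by the character $\sigma\mapsto\sigma(\sqrt D)/\sqrt D$, and $y_{d,D}\in J^*(\Ra)_\Q$.
\item[(ii)] Let $E$ be the $\Q$-algebra of endomorphisms of $J^*$ over $\Ra$, and put $Y_D:=\sum_dEy_{d,D}$. Then the sum of the $Y_D$ in $J^*(\Ra)_\Q$ is direct.
\end{itemize}
\end{lemma}

\begin{proof}
Sorting the forms by $\pm b$ modulo $2N$, we obtain the Galois action from Lemma 5.1 of \cite{bo}. The Atkin-Lehner involutions preserve $\mathscr Q_{dD,N}$ and $\chi_D$ (see \cite{gkz} and Section 4 of \cite{bo}), and differences of cusps are torsion by the Manin-Drinfeld theorem. So they fix $y_{d,D}$, which gives (i).

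If $p^2\mid N$, then a fundamental discriminant divisible by $p$ is not a square modulo $4N$. Thus $K_J$ is unramified at the primes dividing any admissible $D$, and $\sqrt{DD'}\notin K_J$ for $D\neq D'$. Hence $\Gal(\Qb/K_J)$, which commutes with $E$, acts on the $Y_D$ by distinct characters.
\end{proof}

In particular, $A_{d,D}$ is contained in $J^*$ and defined over $\Q$.

\subsection{Vector extensions}\label{vect}
Let $G$ be an extension of an abelian variety $A$ by a vector group $V$, all defined over $\Ra$. The kernel $\Lambda$ of $\exp\colon\Lie G(\C)\to G(\C)$ projects isomorphically onto the period lattice of $A$. Therefore
$$
G(\C)=G^c\times V(\C),\qquad\text{where }G^c:=\exp(\Lambda\otimes\R)
$$
is the maximal compact subgroup. We write $s\colon A(\C)\to G^c$ for the inverse of the projection. It commutes with complex conjugation and with homomorphisms of such extensions. The subgroup $\Lambda^+\subseteq\Lambda$ fixed by complex conjugation projects onto a lattice in $\Lie A(\R)$. If $x=\exp(w)$ is real and $w\in\Lambda\otimes\R$, then $2x=\exp(w+\overline w)$. Hence
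\begin{equation}\label{real}
2\left(G^c\cap G(\R)\right)\subseteq\exp(\Lambda^+\otimes\R).
\end{equation}

Let $0\to V_A\to A^\natural\to A\to0$ be the universal vector extension \cite{mm}. Here $V_A$ is the space of holomorphic differentials on the dual of $A$, and $\Lie A^\natural(\C)=\Lambda\otimes\C$. Both $A^\natural$ and $V_A$ are covariant in $A$, and push-out identifies the dual space $V_A^\vee$ with $\operatorname{Ext}(A,\Ga)$.

\begin{definition}
For $P\in A(\Ra)$ we choose a lift $\widetilde P\in A^\natural(\Ra)$ and put
$$
\zeta_A(P):=s(P)-\widetilde P\in V_A(\R)/V_A(\Ra).
$$
\end{definition}

The map $\zeta_A$ is additive and functorial in $A$, and we extend it to $A(\Ra)_\Q$.

We have $V_J(\C)=S_2(N)$, and $V_{d,D}$ is the subspace $V_{A_{d,D}}(\C)$. If $N$ is square-free, then $A_{d,D}$ is cut out of $J^*$ by Hecke operators, by Subsection \ref{nota}. So in this case there is a Galois stable set $\mathcal F_{d,D}\subseteq\mathcal F_N$ with
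\begin{equation}\label{basis}
V_{d,D}=\bigoplus_{h\in\mathcal F_{d,D}}\C h_N .
\end{equation}

Over $\Qb$ and over $\C$, the points of $J^\natural$ are the differentials on $X_0(N)$ with at most simple poles and integral residues, modulo logarithmic differentials of functions. The map to $J$ is given by the residue divisor (\cite{cg}, Section 2). Exponentiating periods identifies $J^\natural(\C)$ with $H^1(X_0(N),\C^\times)$, so the maximal compact subgroup consists of the differentials with purely imaginary periods (cf.\ \cite{bk}).

\subsection{Niebur-Poincar\'e series}
For $n\geq1$, the function $j_{N,n}(z)$ is the analytic continuation to $w=1$ of
$$
2\pi\sqrt n\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}e^{-2\pi in\operatorname{Re}(\gamma z)}\im(\gamma z)^{\frac12}I_{w-\frac12}(2\pi n\im(\gamma z)).
$$
It extends to a harmonic function on $X_0(N)\setminus\{\infty\}$, and at $\infty$ we have
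$$
j_{N,n}=q^{-n}+c_N(n,0)+O(|q|),\qquad c_N(n,0)=4\pi^2n\sum_{c>0,\ N\mid c}\frac1{c^2}\sum_{u\mid(c,n)}u\,\mu\left(\frac cu\right)
$$
(see \cite{nie,bklor} and Section 2.4 of \cite{lo}). The sum over $c$ has an Euler product with rational factors, almost all of which equal $1-p^{-2}$. Thus $c_N(n,0)\in\Q$.

The next proposition expresses the traces through the canonical differential of the third kind, as in \cite{bo,cl}. We view $a_n$ as a linear form on $V_J$ defined over $\Q$.

\begin{prop}\label{trace}
The number $t_{d,D}(n)$ is real, and
$$
t_{d,D}(n)\equiv-a_n\left(\zeta_J(y_{d,D})\right)\pmod{\Ra}.
$$
If $y_{d,D}=0$, then $t_{d,D}(n)\in\Q(\sqrt D)$.
\end{prop}

\begin{proof}
Write $Z_{d,D}=\sum_xm_x(x)$ and $H:=H(d,D,N)$. Since the degree is $0$, there is a real function $\phi$ on $X_0(N)$, harmonic off the support, with a singularity $m_x\log|\xi|^2$ in a local coordinate $\xi$ at each $x$. The differential
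$$
\psi:=\partial\phi=\Big(-H+\sum_{n\geq1}b(n)q^n\Big)\frac{dq}q
$$
has residue divisor $Z_{d,D}$, and its periods are purely imaginary because $\psi+\overline\psi=d\phi$. These properties determine $\psi$ among differentials with simple poles. As $Z_{d,D}$ is real, so are the $b(n)$.

The form $j_{N,n}\partial\phi+\phi\,\overline\partial j_{N,n}$ is closed away from $\infty$ and the $z_Q$, and $\overline\partial j_{N,n}$ is smooth on all of $X_0(N)$. We integrate over small circles around these points and let the radii tend to $0$. By Stokes's theorem,
\begin{equation}\label{stokes}
t_{d,D}(n)+b(n)-Hc_N(n,0)=0.
\end{equation}
Let $\psi_0$ be a differential over $\Ra$ with simple poles and residue divisor $Z_{d,D}$. It has coefficients in $\Ra$, and $\psi-\psi_0$ represents $\zeta_J(y_{d,D})$ by Subsection \ref{vect}. This proves the congruence. If $y_{d,D}=0$, then a multiple $mZ_{d,D}$ is the divisor of a function $\Phi$ over $\Q(\sqrt D)$. Then $m\psi=d\Phi/\Phi$, and the last claim follows from \eqref{stokes}.
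\end{proof}

\subsection{Results from transcendence theory}
The main tool is the following case of the algebraic subgroup theorem. In the notation of \cite{w88}, it is the case $d_0=d_1=0$, $n=d-1$.

\begin{prop}[Theorem 4.1 of \cite{w88}]\label{wald}
Let $G$ be a connected commutative algebraic group over $\Qb$, let $\mathcal V\subset\Lie G(\C)$ be a hyperplane, and let $\mathcal W\subseteq\mathcal V$ be a subspace defined over $\Qb$. Let $Y\subset\mathcal V$ be a finitely generated group with $\Gamma:=\exp(Y)\subset G(\Qb)$, and put $\kappa:=\rk(Y\cap\ker\exp)$. Then there is a connected algebraic subgroup $G'\neq G$ over $\Qb$ such that
$$
\rk\frac{\Gamma}{\Gamma\cap G'}+2\dim\frac G{G'}\leq\left(\dim\frac G{G'}-\dim\frac{\mathcal W}{\mathcal W\cap\Lie G'}\right)(2\dim G-\kappa).
$$
\end{prop}

The next two results are needed only in Section \ref{5}.

\begin{prop}[Th\'eor\`eme 2.1 of \cite{ph}]\label{zero}
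Let $G$ be a connected commutative algebraic group over $\C$, embedded in a projective space. There is a constant $c$ with the following property. Let $\Sigma\subset G(\C)$ be a finite set containing $0$. If a homogeneous polynomial of degree $L$ vanishes at all sums of $\dim G$ elements of $\Sigma$, but not on all of $G$, then $\#((\Sigma+G')/G')\leq cL^{\dim G/G'}$ for some connected algebraic subgroup $G'\neq G$.
\end{prop}

\begin{prop}[Gelfond's criterion]\label{gelfond}
Let $\theta\in\C^r$, $b\geq1$, and $u>1+b$. Suppose that for every large integer $L$ there is a polynomial $P_L\in\Z[X_1,\dots,X_r]$ of degree $O(L)$, with coefficients of size $\exp(O(L^b))$, such that $0<|P_L(\theta)|\leq\exp(-L^u)$. Then $\Q(\theta)$ has transcendence degree at least $2$.
\end{prop}

This is the usual consequence of Th\'eor\`eme 5.1.1 of \cite{w74}, obtained by taking norms down to a purely transcendental field.

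\section{Algebraic Points in Maximal Compact Subgroups}\label{3}

In this section $F\subset\Ra$ is a number field of degree $k$ with ring of integers $\OO$. If $F$ acts linearly on a vector space over $\Ra$ or $\C$, then the \emph{principal eigenspace} is the subspace on which every $\beta\in F$ acts as the scalar $\beta$. Let $B$ be an abelian variety with an action of $\OO$, all defined over $\Ra$. Then $\Lie B(\C)=\Lambda^+\otimes\C$, and $\Lambda^+_\Q$ is a vector space over $F$. Hence $\Lie B(\C)$ is free over $F\otimes\C$, and
\begin{equation}\label{free}
\dim B=ke,\quad\text{where $e$ is the dimension of the principal eigenspace of $\Lie B$.}
\end{equation}

\begin{prop}\label{rank}
Let $0\to\Ga\to G\to B\to0$ be an $\OO$-equivariant extension over $\Ra$, where $\OO$ acts on $\Ga$ by multiplication and $\dim B=ke$. Suppose that $G$ contains no non-zero abelian variety over $\Qb$. Then every finitely generated subgroup $\Gamma\subseteq G^c\cap G(\Ra)$ satisfies
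$$
\rk\Gamma\leq ke(e-1)+2e.
$$
\end{prop}

\begin{proof}
We use induction on $e$. For $e=0$ we have $G^c=0$, so let $e\geq1$. We replace $\Gamma$ by $2\OO\Gamma$, which does not lower the rank. Then $\Gamma$ is $\OO$-stable, and by \eqref{real} we have $\Gamma=\exp(Y)$ for a finitely generated group $Y$ with $\Lambda^+\subseteq Y\subset\Lambda^+\otimes\R$. In particular $Y\cap\Lambda=\Lambda^+$ has rank $\kappa=ke$.

The complex span $\mathcal V$ of $\Lambda^+$ is an $F$-stable hyperplane in $\Lie G(\C)$, complementary to $\Lie\Ga$. Let $\mathcal W$ be the sum of the non-principal eigenspaces of $F$ in $\Lie G(\C)$. It is defined over $\Ra$ and has codimension $e+1$. It lies in $\mathcal V$, because $\Lie G(\C)/\mathcal V$ is its own principal eigenspace.

For a connected algebraic subgroup $G'\subseteq G$ over $\Qb$, we put
$$
\Psi(G'):=\rk(\Gamma\cap G')+2\dim G'-(ke+2)\big(\dim G'-\dim(\mathcal W\cap\Lie G')\big).
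$$
Since $2\dim G-\kappa=ke+2$, Proposition \ref{wald} states that $\Psi(G)\leq\Psi(G')$ for some $G'\neq G$. Thus the maximum of $\Psi$ is attained at a proper subgroup.

For two connected subgroups we have
$$
\Psi(G'+G'')+\Psi\big((G'\cap G'')^0\big)\geq\Psi(G')+\Psi(G'').
$$
Indeed, this inequality holds for $\rk(\Gamma\cap G')$ and for $\dim(\mathcal W\cap\Lie G')$, and it is an equality for $\dim G'$. So if $G'$ and $G''$ maximize $\Psi$, then so does $(G'\cap G'')^0$. Hence there is a maximizer $G_0$ contained in all others, and $G_0\neq G$.

Complex conjugation preserves $\Gamma$ and $\mathcal W$, hence $G_0$. So $G_0$ is defined over $\Ra$. A non-zero $\beta\in\OO$ is an isogeny of $G$ with $\beta\Gamma\subseteq\Gamma$ and $\beta\mathcal W=\mathcal W$. Therefore $\Psi(\beta G_0)\geq\Psi(G_0)$, which gives $G_0\subseteq\beta G_0$ and, comparing dimensions, $G_0=\beta G_0$. Thus $G_0$ is $\OO$-stable.

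If $G_0=0$, then $\Psi(G)\leq0$, that is,
$$
\rk\Gamma\leq(ke+2)(e+1)-2(ke+1)=ke(e-1)+2e.
$$
If $G_0\neq0$, then $G_0$ contains $\Ga$, since otherwise it would embed into $B$ and be an abelian variety. So $G_0$ satisfies the hypotheses of the proposition, with $\dim G_0=ke_0+1$ and $e_0<e$. By \eqref{free}, the space $\mathcal W\cap\Lie G_0$ has codimension $e_0+1$ in $\Lie G_0$. Moreover $\Gamma\cap G_0\subseteq G_0^c$. Now $\Psi(G)\leq\Psi(G_0)$ and the induction hypothesis give
\begin{align*}
\rk\Gamma&\leq\rk(\Gamma\cap G_0)+(e-e_0)(ke+2-2k)\\
&\leq ke_0(e_0-1)+k(e-e_0)(e-2)+2e\leq ke(e-1)+2e.\qedhere
\end{align*}
\end{proof}

Now let $A$ be any abelian variety over $\Ra$, and let $E$ be the semisimple $\Q$-algebra of its endomorphisms over $\Ra$. Then $V_A^\vee$ is a right $E$-module. By functoriality of $\zeta_A$, there is an $\Ra$-linear map
$$
\Xi_A\colon V_A^\vee\otimes_EA(\Ra)_\Q\longrightarrow\R/\Ra,\qquad\lambda\otimes P\mapsto\lambda(\zeta_A(P)).
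$$

\begin{theorem}\label{kernel}
Let $\lambda\in V_A^\vee$ be non-zero, and put
$$
I:=\{\alpha\in E\otimes\Ra:\lambda\circ\alpha=0\},\qquad e:=\dim\left(\Lie A/I\Lie A\right).
$$
Then the kernel of $\Xi_A$ meets the $\Ra$-span of the tensors $\lambda\otimes P$, $P\in A(\Ra)$, in a space of dimension at most $e(e-1)$.
\end{theorem}

\begin{proof}
Take $r$ linearly independent elements of this intersection. They are the images of elements $\xi_1,\dots,\xi_r\in A(\Ra)\otimes\Ra$ under $P\otimes\beta\mapsto\beta\lambda\otimes P$. This map kills $I\cdot(A(\Ra)\otimes\Ra)$, so the $\xi_i$ are linearly independent modulo that subspace. We choose $F\subset\Ra$ of degree $k>2e$, so large that $\xi_i\in A(\Ra)\otimes F$ for all $i$ and that $I$ is spanned by $I_F:=I\cap(E\otimes F)$.

Let $B:=A\otimes_\Z\OO\cong A^k$, so that $B(\Ra)_\Q=A(\Ra)\otimes F$ and $V_B=V_A\otimes_\Q F$. We define $\lambda_B\in V_B^\vee$ by $\lambda_B(v\otimes\beta):=\beta\lambda(v)$. Then $G_1:=B^\natural/\ker\lambda_B$ is an $\OO$-equivariant extension of $B$ by $\Ga$, with $\OO$ acting on $\Ga$ by multiplication. After multiplying by an integer, we may assume that $\xi_i\in B(\Ra)$. By assumption $\lambda_B(\zeta_B(\xi_i))=0$. This says that $s(\xi_i)\in G_1^c$ differs from a point of $G_1(\Ra)$ by an element of $\Ga(\Ra)$. Hence
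\begin{equation}\label{points}
s(\xi_i)\in G_1^c\cap G_1(\Ra).
\end{equation}

Let $C$ be the largest abelian subvariety of $G_1$. It is defined over $\Ra$ and $\OO$-stable. It meets $\Ga$ trivially, and we identify it with its image in $B$. Since $B\cong A^k$, Poincar\'e's reducibility theorem shows that $C$ is the sum of the images of those homomorphisms $\alpha\colon A\to B$ over $\Ra$ which lift to $G_1$. Such a lift exists if and only if $\lambda_B\circ\alpha=0$ on $V_A$. Under $\Hom(A,B)_\Q=E\otimes F$, this is the condition $\alpha\in I_F$. The right ideal $I_F$ is generated by an idempotent $\epsilon$, and we conclude that $C=\epsilon B$.

This has two consequences. First, $C(\Ra)_\Q\subseteq I_F\cdot B(\Ra)_\Q$, so the $\xi_i$ are $F$-linearly independent in $(B/C)(\Ra)_\Q$. Second, the principal eigenspace of $\Lie(B/C)$ is isomorphic to $\Lie A/I\Lie A$, so $\dim B/C=ke$ by \eqref{free}.

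The group $G:=G_1/C$ satisfies the hypotheses of Proposition \ref{rank}. The images of the points \eqref{points} generate an $\OO$-submodule of $G^c\cap G(\Ra)$ of rank $kr$ over $\Z$. Therefore $r\leq e(e-1)+2e/k<e(e-1)+1$.
\end{proof}

We also need to know when a pure tensor vanishes.

\begin{lemma}\label{pure}
Let $y\in A(\Ra)_\Q$, and let $A_y$ be the smallest abelian subvariety containing a non-zero multiple of $y$. If $\lambda\otimes y=0$ in $V_A^\vee\otimes_EA(\Ra)_\Q$, then $\lambda$ vanishes on $V_{A_y}$.
\end{lemma}

\begin{proof}
As $E$ is semisimple, the annihilator of $y$ equals $E(1-\epsilon)$ for an idempotent $\epsilon$, and $Ey\cong E\epsilon$ is a direct summand of $A(\Ra)_\Q$. Under $V_A^\vee\otimes_EE\epsilon\cong V_A^\vee\epsilon$, the tensor $\lambda\otimes y$ corresponds to $\lambda\circ\epsilon$, which therefore vanishes. From $y=\epsilon y$ we get $A_y\subseteq\epsilon A$, and so $V_{A_y}\subseteq\epsilon V_A$.
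\end{proof}

\section{Linear Relations between Twisted Traces}\label{4}

We now take $A=J^*$ and restrict the linear forms $a_n$ to $V_{J^*}$. By Proposition \ref{trace}, we have
\begin{equation}\label{Xi}
t_{d,D}(n)\equiv-\Xi_{J^*}(a_n\otimes y_{d,D})\pmod{\Ra}.
\end{equation}
So every linear relation between the tensors $a_n\otimes y_{d,D}$ gives a relation between the traces modulo algebraic numbers. The next proposition shows that these have codimension at most $g(g-1)$ in the space of all relations.

\begin{prop}\label{defect}
The kernel of $\Xi_{J^*}$ has dimension at most $g(g-1)$.
\end{prop}

\begin{proof}
By \eqref{isog}, $J^*$ is isogenous over $\Q$ to a product $\prod_iA_{h_i}$, possibly with repetitions. Since $\dim A_h=[K_h:\Q]$, the space $V_{J^*}^\vee$ is free of rank one over the subalgebra $\prod_iK_{h_i}\otimes\Ra$ of $E\otimes\Ra$. If $\lambda$ is a generator, then the tensors $\lambda\otimes P$ span the whole domain of $\Xi_{J^*}$. Now apply Theorem \ref{kernel} and note that $e\leq g$.
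\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{heegner} (ii) and the semisimplicity of $E$, the spaces $\mathcal M_D:=V_{J^*}^\vee\otimes_EY_D$ form a direct sum inside the domain of $\Xi_{J^*}$. If the kernel meets this sum non-trivially, we pick a non-zero element of the intersection and discard one $D$ at which it has a non-zero component. This lowers the dimension of the intersection. By Proposition \ref{defect}, repeating the step yields a set $\mathcal D_N$ with $\#\mathcal D_N\leq g(g-1)$ such that $\Xi_{J^*}$ is injective on $\bigoplus_{D\notin\mathcal D_N}\mathcal M_D$.

The traces are real and the spaces $V_{d,D}$ are defined over $\Q$. Separating real and imaginary parts, we may thus assume that $\beta_{i,n}\in\Ra$. Put $\lambda_i:=\sum_n\beta_{i,n}a_n$ and $y_i:=y_{d_i,D_i}$. By functoriality, $\zeta_J(y_i)$ has a representative in $V_{d_i,D_i}$. So if every $\lambda_i$ vanishes on $V_{d_i,D_i}$, then the sum in the theorem is algebraic by Proposition \ref{trace}.

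Conversely, if the sum is algebraic, then $\Xi_{J^*}(\sum_i\lambda_i\otimes y_i)=0$ by \eqref{Xi}. The $D_i$ are distinct and not in $\mathcal D_N$, so $\lambda_i\otimes y_i=0$ for every $i$. Lemma \ref{pure} completes the proof.
\end{proof}

Note that the ``if'' part holds for all $D_i$, exceptional or not.

\begin{lemma}\label{gz}
Let $(d,D)$ be admissible, with $dD$ fundamental and coprime to $2N$. Then the set of $h\in\mathcal F_N$ with $L(h,d,1)L'(h,D,1)\neq0$ is Galois stable, and $A_{d,D}$ is isogenous over $\Q$ to the product of the $A_h$ over its orbits.
\end{lemma}

\begin{proof}
Let $M\mid N$. The Heegner points of discriminant $dD$ and level $M$ fall into $2^{\omega(M)}$ families according to $b$ modulo $2M$, where $\omega(M)$ is the number of primes dividing $M$. The class group acts simply transitively on each family, and the Atkin-Lehner group permutes the families simply transitively (\cite{gz}, Section II.1). The weights $w_Q$ are all equal, and $\chi_D$ is the usual genus character of the class group.

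For $u\mid N/M$, the map $\tau\mapsto u\tau$ sends $[a,b,c]$ to $[a/u,b,cu]$. It maps each family of level $N$ bijectively onto one of level $M$, and it preserves $\chi_D$ because $\left(\frac Du\right)=1$. So it sends $Z_{d,D}$ to $2^{\omega(N)-\omega(M)}$ times the corresponding divisor of level $M$, independently of $u$. Let $y_h\in A_h(\Qb)_\Q$ be the image of the latter divisor. Then \eqref{isog} maps $A_{d,D}$ into a diagonal copy of $\prod_{[h],\,y_h\neq0}A_h$. The image is defined over $\Q$ and surjects onto every factor. As the factors are simple and pairwise non-isogenous over $\Q$, it is the whole product.

Let $c$ be the $\chi_D$-weighted sum of the classes $(z_Q)-(\infty)$ over one family of level $M$. Then $y_h$ is a non-zero multiple of the image of $\sum_WWc$, where $W$ runs over the Atkin-Lehner group. Hence $y_h\neq0$ if and only if $h\in\mathcal F_N$ and $c$ has non-zero image in the $K_h$-vector space $A_h(\Qb)_\Q$. The latter means that the $h$-isotypic component of $c$ is non-zero. By the Gross-Zagier formula (\cite{gz}, Theorem I.6.3), its height is a non-zero multiple of the derivative of $L(h,d,s)L(h,D,s)$ at $s=1$. For $h\in\mathcal F_N$, the function $L(h,D,s)$ has root number $-1$, so this derivative is $L(h,d,1)L'(h,D,1)$.
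\end{proof}

\begin{proof}[Proof of Corollary \ref{single}]
Part (i) is a special case of Theorem \ref{main}. The $a_n$ span the dual of $V_{d,D}$, so the case $r=1$ also shows that the $t_{d,D}(n)$ span a subspace of $\C/\Qb$ of dimension $\dim V_{d,D}=\dim A_{d,D}$. Now use Lemma \ref{gz}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{converse}]
If $g=0$, then $y_{d,D}=0$ and Proposition \ref{trace} applies. If $g>0$, we pick $h\in\mathcal F_N$. Consider fundamental discriminants in whose fields all primes dividing $2N$ split. The corresponding twists of $h$ have root number $+1$ for negative and $-1$ for positive discriminants. By Theorem B of \cite{fh}, among the quadratic twists with prescribed behavior at finitely many places, infinitely many vanish at $s=1$ to the least order allowed by the root number. We first choose such a $d<0$ with $L(h,d,1)\neq0$. We then find infinitely many $D>0$ such that all primes dividing $2Nd$ split in $\Q(\sqrt D)$ and $L'(h,D,1)\neq0$. By Lemma \ref{gz},
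\begin{equation}\label{many}
h_N\in V_{d,D}\quad\text{for infinitely many }D.
\end{equation}
We discard those in $\mathcal D_N$ and apply Theorem \ref{main}, using $a_1(h_N)=1$.
\end{proof}

For Theorem \ref{density} we need a version of Serre's density argument \cite{se81} that is uniform in the coefficients.

\begin{lemma}\label{cheb}
Let $N$ be square-free, let $K$ be a number field containing the coefficients of all $h\in\mathcal F_N$, and let $\varepsilon>0$. There is an $x_0$ such that for all $x\geq x_0$ and all non-zero $(b_h)\in K^{\mathcal F_N}$, at most $\varepsilon x/\log x$ primes $\ell\leq x$ satisfy $\sum_hb_ha_\ell(h)=0$.
\end{lemma}

\begin{proof}
We replace $K$ by a $2$-adic completion. Let $\mathcal G$ be the image of the Galois representation $\bigoplus_{h\in\mathcal F_N}\rho_h$ on the Tate module of $J^*$, tensored with $K$. It is a compact $2$-adic Lie group, and $\tr\rho_h(\mathrm{Frob}_\ell)=a_\ell(h)$ for $\ell\nmid2N$. By Faltings's theorem \cite{fa} and Subsection \ref{nota}, every open subgroup of $\mathcal G$ acts semisimply with commutant $K^{\mathcal F_N}$. So it spans $\prod_hM_2(K)$, and so does each of its cosets. Thus for $b\neq0$, the analytic function $T_b:=\sum_hb_h\tr\rho_h$ does not vanish identically on any non-empty open subset of $\mathcal G$. Its zero set therefore has Haar measure $0$.

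We scale $b$ so that $\max_h|b_h|=1$. For large $j$, the set $\{|T_b|\leq2^{-j}\}$ has measure less than $\varepsilon/2$. It is open, closed, and stable under conjugation, and it does not change if $b$ moves by at most $2^{-j}$. By compactness of the set of scaled vectors, there are finitely many such sets such that the zero set of every $T_b$ lies in one of them. We apply Chebotarev's theorem to each of these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
We may assume that $y_{d,D}\neq0$. By \eqref{basis} and Proposition \ref{trace}, there are $\theta_h\in\R$ such that $-\zeta_J(y_{d,D})$ is represented by $\sum_h\theta_hh_N$ and
$$
t_{d,D}(n)\equiv\sum_{h\in\mathcal F_{d,D}}\theta_ha_n(h_N)\pmod{\Ra}.
$$
We first show that every $\theta_h$ is transcendental (cf.\ \cite{bo}). Let $\lambda_h\in V_{J^*}^\vee$ be the coordinate of $h_N$. Here $E\otimes\Ra\cong\Ra^{\,g}$ acts on $\lambda_h$ by a character, and $\Lie J^*$ is free of rank one over this algebra. So Theorem \ref{kernel} applies with $e=1$. By Lemma \ref{pure} we have $\lambda_h\otimes y_{d,D}\neq0$, and hence $\theta_h\notin\Qb$.

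We can therefore choose a $\Qb$-linear map $\C\to\Qb$ that kills $1$ and sends each $\theta_h$ to some $\beta_h\neq0$. If $t_{d,D}(n)$ is algebraic, then
\begin{equation}\label{vanish}
\sum_{h\in\mathcal F_{d,D}}\beta_ha_n(h_N)=0.
\end{equation}
We apply Lemma \ref{cheb} with a field $K$ containing the $\beta_h$. This proves the claim about primes.

Call $n$ \emph{bad} if \eqref{vanish} holds but $a_n(h_N)\neq0$ for some $h\in\mathcal F_{d,D}$. It remains to show that the bad $n$ have density $0$. Fix $0<\eta<1$. By Dickman's theorem, all but at most $(\eta+o(1))x$ of the integers $n\leq x$ can be written as $n=m\ell$ with a prime $\ell>x^\eta$ not dividing $mN$. Then $a_n(h_N)=a_m(h_N)a_\ell(h)$. If $n$ is bad, then the vector $(\beta_ha_m(h_N))_h$ is non-zero. So for large $x$, Lemma \ref{cheb} bounds the number of bad $n\le x$ of this form by
$$
\sum_{m\leq x^{1-\eta}}\frac{\varepsilon x}{m\log(x/m)}\leq\frac{\varepsilon x}{\eta}.
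$$
We let first $\varepsilon$ and then $\eta$ tend to $0$.
\end{proof}

\section{Algebraic Independence}\label{5}

In this section we construct a polynomial that is very small on a real torus in a universal vector extension, and evaluate it at combinations of Heegner points.

\begin{proof}[Proof of Theorem \ref{algind}]
The last claim of the theorem follows from \eqref{many}. By \eqref{basis}, some $h$ lies in all five sets $\mathcal F_{d_i,D_i}$. Let $P_i\in2A_h(\Ra)$ be the image of a suitable multiple of $y_{d_i,D_i}$ under $J\to J^*\to A_h$. These points have infinite order and belong to distinct Galois characters, so they are linearly independent over $K_h$.

Let $C:=A_h^b$, with $b$ so large that $m:=\dim C\geq60$, and let $G:=C^\natural$. The group $\Gamma:=(\sum_i\End(A_h)P_i)^b$ is free, with a basis $\gamma_1,\dots,\gamma_{5m}$. All endomorphisms of $A_h$ over $\C$ lie in $K_h$, so every quotient map of $C$ is given up to isogeny by a matrix over $K_h$. Hence for every abelian subvariety $C'\subseteq C$,
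\begin{equation}\label{quot}
\rk\left(\Gamma/\Gamma\cap C'\right)=5\dim(C/C').
\end{equation}
We write $s(\gamma_j)=\widetilde\gamma_j+v_j$ with $\widetilde\gamma_j\in G(\Qb)$ and $v_j\in V_C(\C)$. By Proposition \ref{trace} and functoriality, the coordinates of the $v_j$ in an algebraic basis lie in the field $\mathcal K$ generated over $\Qb$ by the $t_{d_i,D_i}(n)$. We have to show that $\mathcal K$ has transcendence degree at least $2$. Below, $L$ is a large integer, and all constants are independent of $L$.

\emph{Coordinates.} Let $\mathcal E$ be the vector bundle on $C$ whose sections are the functions on $G$ of degree at most $1$ along the fibers. Then $G$ is open in the projective bundle of $\mathcal E$. For a sufficiently ample line bundle $\mathcal L$ over $\Ra$, a basis $x=(x_0,\dots,x_\rho)$ of $H^0(C,\mathcal E\otimes\mathcal L)$ embeds $G$ into $\mathbb P^\rho$. Differentiation along $v\in V_C$ acts on this basis by a matrix $\partial_v$, whose entries are linear forms in $v$ with algebraic coefficients. Translation by $v$ is then given by $1+\partial_v$.

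We identify $\Lambda^+\otimes\C\subset\Lie G(\C)$ with $\C^m$, so that $\Lambda^+=\Z^m$. Since $\mathcal L$ is real, its Riemann form vanishes on $\Lambda^+$. So we may describe $\mathcal L$ by a classical theta factor of automorphy that is trivial on $\Lambda^+$. Then $x\circ\exp$ becomes a vector $\Theta$ of entire $\Z^m$-periodic functions without common zeros. With respect to a hermitian metric on $\mathcal L$, the norm of $x(\exp z)$ is $O(1+|z|)$, because $G^c$ is compact and $x$ has degree at most $1$ along the fibers. Hence $\log\|\Theta(z)\|\leq O(1+|z|^2)$, and periodicity gives
\begin{equation}\label{growth}
\log\|\Theta(z)\|\leq O\left(1+|\im z|^2\right)\quad(z\in\C^m),\qquad\|\Theta(z)\|\gg1\quad(z\in\R^m).
\end{equation}

\emph{The auxiliary polynomial.} Put $U:=L^{2.9}$. As $\dim G=2m$, there are $\gg L^{2m}$ monomials of degree $L$ in $x$ that are linearly independent on $G$. Let $\Phi$ be a combination of them with coefficients in $\{0,\pm1\}$. By \eqref{growth} and a shift of the contour, the Fourier coefficient of $\Phi(\Theta(z))$ of index $\nu\in\Z^m$ has absolute value at most
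$$
\exp\left(c_1L-\frac{|\nu|^2}{c_1L}\right).
$$
For a suitable $c_2$, the terms with $|\nu|>c_2\sqrt{LU}$ thus contribute at most $\exp(-2U)$ on $\R^m$. The vector of the remaining coefficients lies in one of
$$
\exp\left(O\big(U(LU)^{m/2}\big)\right)=\exp\left(O\big(L^{2.9+1.95m}\big)\right)
$$
boxes of side length $\exp(-2U)$. Since $2.9+1.95m<2m$, two different combinations with coefficients in $\{0,1\}$ fall into the same box. Their difference $\Phi$ does not vanish identically on $G$ and satisfies
\begin{equation}\label{small}
|\Phi(\Theta(z))|\leq\exp(-U)\qquad(z\in\R^m).
\end{equation}

\emph{A non-zero value.} Let $R:=\lceil c_3L^{2/5}\rceil$, and let $\Sigma$ be the set of points $\sum_jn_js(\gamma_j)$ with $0\leq n_j\leq R$. Let $G'\neq G$ be a connected algebraic subgroup with image $C'$ in $C$. Then $\Lie G'$ contains a subgroup of $\Lambda$ of rank $2\dim C'$. As $\Lie G(\C)=\Lambda\otimes\C$, we get $0<\dim G/G'\leq2\dim C/C'$. For $c_3\geq1$, it follows from \eqref{quot} that
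$$
\#\left((\Sigma+G')/G'\right)\geq R^{5\dim C/C'}\geq c_3L^{\dim G/G'}.
$$
If $c_3$ is large, then Proposition \ref{zero} yields a point $P=\sum_jn_js(\gamma_j)$ with $0\leq n_j\leq2mR$ at which $\Phi$ does not vanish.

\emph{Conclusion.} We have $P=\widetilde P+v$ with $\widetilde P:=\sum_jn_j\widetilde\gamma_j$ and $v:=\sum_jn_jv_j$. The point $\widetilde P$ is defined over a fixed number field and has logarithmic height $O(R^2)$ by \cite{se79}. So it has integral projective coordinates, all of whose conjugates have size $\exp(O(R^2))$. We apply $1+\partial_v$ and clear a fixed denominator. This gives projective coordinates $x(P)$ that are polynomials of bounded degree, with integer coefficients of size $\exp(O(R^2))$, in a fixed tuple $\theta$ of elements of $\mathcal K$. Here $\theta$ consists of the coordinates of the $v_j$ and an integral basis of a number field. Hence
$$
0\neq\Phi(x(P))=P_L(\theta),
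$$
where $P_L$ has degree $O(L)$ and integer coefficients of size $\exp(O(LR^2))=\exp(O(L^{1.8}))$.

By \eqref{real}, we have $P=\exp(z)$ with $z\in\R^m$. So $x(P)=\mu\,\Theta(z)$ for a scalar $\mu$, and $|\mu|\leq\exp(O(R^2))$ by \eqref{growth}. For large $L$, \eqref{small} now gives
$$
0<|P_L(\theta)|\leq\exp\left(O(L^{1.8})-L^{2.9}\right)\leq\exp\left(-L^{2.85}\right).
$$
Since $2.85>1+1.8$, the theorem follows from Proposition \ref{gelfond}.
\end{proof}

\end{document}
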